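\documentclass[11pt]{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title[The Sathe--Selberg Theorem for Generalized Integers]{The Sathe--Selberg Theorem for Beurling Generalized Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal logarithmic remainder for the Sathe--Selberg theorem in Beurling's theory of generalized numbers. Suppose that the counting function of the generalized integers satisfies
$$
N(x)=ax+O\left(x/\log^{\gamma}x\right)
$$
with $a>0$. If $\gamma\geq1$, the number of integers up to $x$ with exactly $k$ prime factors obeys the classical asymptotic formula whenever $k\to\infty$ and $k=O(\log\log x)$, although the prime number theorem may fail. No smaller $\gamma$ has this property. For $0<\gamma<1$, Selberg's formula for $\sum_{n\leq x}z^{\omega(n)}$ holds for all such systems precisely when $|z|>1-\gamma$, and we determine the lower end of the admissible range of $k$ up to an absolute constant factor. The proofs use estimates in the Wiener algebra in place of a zero-free region.
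\end{abstract}
\maketitle

\section{Introduction}
In this article we determine how regularly the integers of a Beurling number system must be distributed for the Sathe--Selberg theorem to be valid. It turns out that integers with many prime factors follow the classical law under a hypothesis that is too weak for the prime number theorem (PNT).

A system of generalized primes is an unbounded real sequence $1<p_{1}\leq p_{2}\leq\dots$. Its generalized integers $n$ are the finite products of the primes, and different products count as different integers even if their values agree \cite{beurling,diamond-zhang}. We write $\omega(n)$ for the number of distinct primes occurring in $n$, and
$$
N(x)=\sum_{n\leq x}1\ ,\qquad N_{k}(x)=\sum_{n\leq x,\ \omega(n)=k}1\ .
$$
Beurling's problem is to decide which theorems about the rational integers follow from the single hypothesis
\begin{equation}
\label{hyp}
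N(x)=ax+O\left(\frac{x}{\log^{\gamma}x}\right)\qquad(a>0)\ .
\end{equation}
For the PNT the critical exponent is $3/2$: the theorem holds if $\gamma>3/2$ and may fail if $\gamma=3/2$ \cite{beurling,diamond70}. For the Chebyshev bounds it is $1$, by results of Diamond \cite{diamond73} and Hall \cite{hall}. Refinements are given in \cite{diamond-zhang,tranoy-vindas,vindas}, and \cite{tranoy-vindas} records the case $\gamma=1$ as an open question.

The classical law for $N_{k}$ involves the entire function
$$
F(z)=\frac{a^{z}}{\Gamma(z+1)}\prod_{p}\left(1+\frac{z}{p-1}\right)\left(1-\frac{1}{p}\right)^{z}\ ,
$$
which is positive on $[0,\infty)$. For the rational integers, where $a=1$, Sathe \cite{sathe} and Selberg \cite{selberg} proved that
\begin{equation}
\label{SS}
N_{k}(x)\sim F(r)\,\frac{x}{\log x}\,\frac{(\log\log x)^{k-1}}{(k-1)!}\ ,\qquad r=\frac{k-1}{\log\log x}\ ,
\end{equation}
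uniformly for bounded $r$. Selberg derived this from an asymptotic formula for $\sum_{n\leq x}z^{\omega(n)}$, obtained by contour integration in a zero-free region of the zeta function; see \cite[Chaps. II.5--II.6]{tenenbaum}.

The closest earlier work on generalized integers is the thesis of Rupert \cite{rupert}, who extended (\ref{SS}) and the Erd\H{o}s--Kac theorem to sufficiently regular systems. Over the rational integers, Granville and Koukoulopoulos \cite{granville-koukoulopoulos} have shown that analytic continuation can be replaced by a PNT with remainder for the multiplicative function under study. Debruyne, Maes, and Vindas \cite{dmv} proved Hal\'{a}sz's theorem for systems with positive density and a Chebyshev upper bound, but its error term $o(x)$ is too large to detect $N_{k}$. To our knowledge, (\ref{SS}) has not been obtained from (\ref{hyp}) for any $\gamma\leq3/2$. In that range the zeta function may vanish on the line $\Re e\:s=1$, and for $\gamma\leq1$ the hypothesis no longer provides continuous boundary values.

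Our main result shows that the critical exponent for (\ref{SS}), with $k\to\infty$, is $1$.

\begin{theorem}
\label{th1}
Assume $(\ref{hyp})$ with $0<\gamma\leq1$, and let $B\geq1$ and $\varepsilon>0$. There is $c>0$ such that, with $r$ as in $(\ref{SS})$,
\begin{equation}
\label{SSerror}
N_{k}(x)=\frac{x}{\log x}\,\frac{(\log\log x)^{k-1}}{(k-1)!}\left(F(r)+O\left(e^{-ck}+\frac{k}{(\log\log x)^{2}}\right)\right)
\end{equation}
for large $x$, uniformly in each of the following cases:
\begin{enumerate}
\item[(i)] $\gamma=1$, $k>300$, and $r\leq B$;
\item[(ii)] $\gamma<1$ and $1-\gamma+\varepsilon\leq r\leq B$;
\item[(iii)] $\gamma<1$, $0<r\leq1/2$, and $r\log(1/r)\geq150(1-\gamma)$.
\end{enumerate}
\end{theorem}

Case (ii) comes from the following version of Selberg's formula.

\begin{theorem}
\label{th2}
Assume $(\ref{hyp})$ with $0<\gamma<1$, and let $B\geq1$ and $\varepsilon>0$. There is $\delta>0$ such that, uniformly for complex $z$ with $1-\gamma+\varepsilon\leq|z|\leq B$,
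\begin{equation}
\label{selberg}
\sum_{n\leq x}z^{\omega(n)}=zF(z)\,x\log^{z-1}x+O\left(x\log^{|z|-1-\delta}x\right)\ .
\end{equation}
\end{theorem}

The next theorem shows that the radius $1-\gamma$ is exact, and that a term of size $e^{-ck}$ has to appear in (\ref{SSerror}).

\begin{theorem}
\label{th3}
\emph{(a)} For every $0<\gamma<1$ there is a system satisfying $(\ref{hyp})$ with the following two properties. If $0<|z|\leq1-\gamma$, then $(\ref{selberg})$ is false, even with the error term $o(x\log^{|z|-1}x)$. If $0<r_{0}<1$ and $r_{0}\log(e/r_{0})<1-\gamma$, then the quotient of the two sides of $(\ref{SS})$ tends to infinity along a sequence of pairs $(x,k)$ with $x\to\infty$ and $r\to r_{0}$.

\emph{(b)} There is a system satisfying $(\ref{hyp})$ with $\gamma=3/2$ such that, for each fixed $k\geq1$,
$$
N_{k}(x)=\frac{x}{\log x}\,\frac{(\log\log x)^{k-1}}{(k-1)!}\left(1-\left(-\frac{1}{2}\right)^{k-1}\Re e\:\frac{x^{i}}{1+i}+o(1)\right)\ .
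$$
\end{theorem}

\begin{corollary}
The hypothesis $(\ref{hyp})$ implies $(\ref{SS})$ in the whole range $k\to\infty$, $k=O(\log\log x)$, if and only if $\gamma\geq1$. For every $\gamma>0$ it implies the local Erd\H{o}s--Kac law
$$
N_{k}(x)\sim\frac{ax}{\sqrt{2\pi\log\log x}}\exp\left(-\frac{(k-\log\log x)^{2}}{2\log\log x}\right)
$$
for $k=\log\log x+O(\sqrt{\log\log x})$.
\end{corollary}
\begin{proof}
The first assertion combines Theorem \ref{th1}(i) with Theorem \ref{th3}(a). For the second we may assume $\gamma<1$, and we use Theorem \ref{th1}(ii), Stirling's formula, and $F(1)=a$.
\end{proof}

For $\gamma<1$, let $r(\gamma)$ be the least number such that (\ref{hyp}) implies (\ref{SS}) locally uniformly for $r>r(\gamma)$. Theorems \ref{th1} and \ref{th3} give
$$
r(\gamma)\asymp\frac{1-\gamma}{\log(e/(1-\gamma))}
$$
with absolute constants. We do not determine the exact value of $r(\gamma)$, and we have not optimized the numbers $150$ and $300$.

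The main terms are computed in Section \ref{secaux}. There we use the technique by which Vindas \cite{vindas} obtained Chebyshev bounds: one divides by the zeta function in the Wiener algebra near its pole, and tests against a positive band-limited kernel (see also \cite{kahane} and \cite[Chap. 11]{diamond-zhang}). Our remainder need not be integrable, so the division is carried out on an interval that shrinks as $x$ grows. The real difficulty lies in the other frequencies. In Section \ref{secth2} we show that the Wiener norm of every nonzero power of the zeta function gains a power of $\log x$ on them; the device of splitting such a power into two factors goes back to Hal\'{a}sz \cite{halasz}. In Section \ref{secth1} we reach small values of $k$ through a large values argument of Hal\'{a}sz--Montgomery type \cite{montgomery}. The examples are given in Section \ref{secth3}.

\subsection{Notation}
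Implied constants may depend on the number system, $\gamma$, $B$, and $\varepsilon$, and $x$ is large in terms of these data. We put
$$
U=\log x\ ,\quad L=\log U\ ,\quad\sigma=1/U\ ,\quad s=\sigma+it\ ,\quad\beta=1-\gamma\ ,
$$
and we set $h=h(U)=U^{\beta}$ if $\gamma<1$, and $h=h(U)=\log U$ if $\gamma=1$. Thus $L\leq h\leq U^{1-\gamma/2}$.

The characteristic function of $[0,\infty)$ is denoted by $H$. If $m$ is a function or measure supported in $[0,\infty)$, we write $\tilde{m}=e^{-\sigma u}m$. Its Laplace transform $\mathcal{L}\{m;s\}=\int e^{-su}\dd m(u)$, viewed as a function of $t$, is then the Fourier transform of $\tilde{m}$. The Wiener algebra $A$ consists here of the Fourier transforms of all finite complex measures, and $\|\hat{m}\|_{A}=\|m\|$ is the total variation of $m$. We shall use Carlson's inequality
\begin{equation}
\label{carlson}
\|f\|_{A}\ll\|f\|_{2}^{1/2}\|f'\|_{2}^{1/2}\ ,
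\end{equation}
a consequence of the Cauchy--Schwarz inequality and Plancherel's theorem.

For a finite measure $m$ and a smooth compactly supported $\vartheta$, we let $m[\vartheta]$ be the function whose Fourier transform is $\hat{m}\vartheta$. Fix a real $\chi\in C_{c}^{\infty}(-2,2)$ equal to $1$ on $[-1,1]$. Fix also a Schwartz function $K\geq0$ of integral $1$, positive on $[-1,1]$, whose Fourier transform is supported in $[-1,1]$. Put $\chi_{\tau}(t)=\chi(t/\tau)$ and $K_{\tau}(u)=\tau K(\tau u)$. The letter $I$ denotes an interval. The rapid decay of $\hat{\chi}$ gives, for all real $t'$,
\begin{equation}
\label{up}
\|m[\chi_{\tau}(\,\cdot-t')]\|_{\infty}\ll\tau\sup_{|I|=1/\tau}|m|(I)\ .
\end{equation}
In the other direction, if $m\geq0$ and $|I|=1/\tau$, then
\begin{equation}
\label{down}
m(I)\ll\int_{I}(m\ast K_{\tau})(u)\,\dd u\ ,\qquad\mbox{where}\quad m\ast K_{\tau}=m[\chi_{\tau}]\ast K_{\tau}\ .
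\end{equation}

\section{Auxiliary lemmas}\label{secaux}
Throughout this section (\ref{hyp}) holds with $0<\gamma\leq1$. Consider the measures
$$
\lambda=\sum_{p}\sum_{j\geq1}\frac{\delta_{j\log p}}{jp^{j}}\ ,\qquad\rho=u\lambda\ ,\qquad\nu_{z}=\sum_{j\geq0}\frac{z^{j}}{j!}\lambda^{\ast j}\ ,
$$
and the shifted zeta function $Z(s)=\sum_{n}n^{-1-s}$. By the Euler product, $\nu_{1}=\sum_{n}n^{-1}\delta_{\log n}$, and the Laplace transforms of $\lambda$, $\rho$, and $\nu_{z}$ are $\log Z$, $-Z'/Z$, and $Z^{z}$. Moreover,
\begin{equation}
\label{rules}
|\nu_{z}|\leq\nu_{|z|}\ ,\qquad\nu_{z+w}=\nu_{z}\ast\nu_{w}\ ,\qquad u\nu_{z}=z\,\rho\ast\nu_{z}\ .
\end{equation}
Let $E(u)=e^{-u}N(e^{u})-aH(u)$ and $J(u)=\int_{0}^{u}E(v)\,\dd v-uE(u)$. Integration by parts gives
\begin{equation}
\label{factor}
Z(s)=a\left(1+\frac{1}{s}\right)\Phi(s)\ ,\quad\Phi(s)=1+\frac{s}{a}\mathcal{L}\{E;s\}\ ,\quad\Phi'(s)=\frac{s}{a}\mathcal{L}\{J;s\}\ .
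\end{equation}
Since $E(u)\ll(1+u)^{-\gamma}$ for $u\geq0$, we have
\begin{equation}
\label{norms}
\|\tilde{E}\|_{1}\ll h\ ,\qquad\|\tilde{J}\|_{\infty}\ll h\ ,\qquad\|\tilde{J}\|_{1}\ll Uh\ .
\end{equation}
In particular $Z(\sigma)\asymp U$, and $\|\tilde{\nu}_{z}\|\ll U^{|z|}$ for $|z|\leq B$.

\begin{lemma}
\label{ldiv}
There is a constant $0<c_{0}\leq1$ with the following property. If $t_{0}=c_{0}/h$, then $\Phi(s)=1+V(t)$ for $|t|\leq2t_{0}$, where $\|V\|_{A}\leq1/2$. Furthermore, for $|w|\leq B$ and $\sigma\leq\xi\leq\xi'\leq t_{0}$,
\begin{equation}
\label{band}
\|Z(s)^{w}(\chi_{\xi'}-\chi_{\xi})\|_{A}\ll\xi^{-|w|}\ .
\end{equation}
\end{lemma}
\begin{proof}
Take $V=a^{-1}s\chi_{2t_{0}}(t)\mathcal{L}\{E;s\}$. As $\|s\chi_{2t_{0}}\|_{A}\ll\sigma+t_{0}$, we get $\|V\|_{A}\ll h/U+c_{0}$ from (\ref{norms}). This is at most $1/2$ once $c_{0}$ is small and $U$ is large. The series for $\log(1+V)$ now yields $\|(1+V)^{w}\|_{A}\leq2^{|w|}$. For $|t|\leq2t_{0}$ we have $Z^{w}=a^{w}(1+1/s)^{w}(1+V)^{w}$, because the logarithms involved are continuous in $t$ and real at $t=0$. It therefore suffices to prove (\ref{band}) with $1+1/s$ in place of $Z$.

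Write $(1+1/s)^{w}=(1+1/(\xi+it))^{w}e^{wg(t)}$, where
$$
g(t)=\int_{\sigma}^{\xi}\frac{\dd\alpha}{(\alpha+it)(1+\alpha+it)}\ .
$$
The function $\log(1+1/s)$ is the Laplace transform of the non-negative function $(1-e^{-u})H(u)/u$. Hence the first factor has norm at most $(1+1/\xi)^{|w|}$. Next, $|g(t)|\leq\xi/|t|$ and $g'(t)\ll\xi/t^{2}$. The function $f=(e^{wg}-1)(1-\chi_{\xi/2})$ thus satisfies $\|f\|_{2}\ll\xi^{1/2}$ and $\|f'\|_{2}\ll\xi^{-1/2}$, and $\|f\|_{A}\ll1$ by (\ref{carlson}). Finally, $e^{wg}=1+f$ on the support of $\chi_{\xi'}-\chi_{\xi}$.
\end{proof}

From now on $t_{0}=c_{0}/h$. Lemma \ref{ldiv} controls the primes on intervals of logarithmic length $h$.

\begin{lemma}
\label{lmertens}
We have $\tilde{\rho}(I)\ll h+|I|$ for every interval $I$, and $\rho([0,U])=U+O(h)$.
\end{lemma}
\begin{proof}
Let $\rho_{0}=(1-e^{-u})H(u)\,\dd u$ and $R(u)=(\rho-\rho_{0})([0,u])$. By (\ref{factor}),
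\begin{equation}
\label{logder}
\mathcal{L}\{\rho;s\}=\frac{1}{s}-\frac{1}{1+s}-\frac{\Phi'(s)}{\Phi(s)}\ ,\qquad\mathcal{L}\{R;s\}=-\frac{\mathcal{L}\{J;s\}}{a\Phi(s)}\ .
\end{equation}
Let $\varphi$ be a Schwartz function with $\hat{\varphi}$ supported in $[-t_{0},t_{0}]$. On this interval $1/\Phi$ agrees with $(1+V)^{-1}$, whose norm is at most $2$. Hence
\begin{equation}
\label{Rconv}
\|\tilde{R}\ast\varphi\|_{\infty}\ll\|\tilde{J}\|_{\infty}\|\varphi\|_{1}\ll h\|\varphi\|_{1}\ .
\end{equation}
In the sense of distributions, $\tilde{\rho}-\tilde{\rho}_{0}=(\tilde{R})'+\sigma\tilde{R}$. The choice $\varphi=K_{t_{0}}'+\sigma K_{t_{0}}$, for which $\|\varphi\|_{1}\ll1/h$, shows that $\tilde{\rho}\ast K_{t_{0}}\ll1$. The first assertion follows from (\ref{down}).

It implies $|\tilde{R}(u)|\leq\int_{[0,u]}e^{-\sigma(u-v)}\dd(\tilde{\rho}+\tilde{\rho}_{0})(v)\ll U$. Using the formula for $(\tilde{R})'$ again, we find $\tilde{R}(U)-\tilde{R}(U-v)\ll h+|v|$ for all real $v$. Integration against $K_{t_{0}}$ and (\ref{Rconv}) give $\tilde{R}(U)\ll h$, which is the second assertion.
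\end{proof}

Away from the pole we only know, from (\ref{factor}) and (\ref{norms}), that
\begin{equation}
\label{Zup}
Z(\alpha+it)\ll(1+|t|)h\qquad(\sigma\leq\alpha\leq1,\ |t|\geq t_{0})\ .
\end{equation}
The positivity of $\lambda$ turns this into a bound for $|\log Z|$.

\begin{lemma}
\label{llog}
There is $c_{1}>0$ such that $|\log Z(\alpha+it)|\leq(1-c_{1})L+\log T$ whenever $\sigma\leq\alpha\leq1$, $T\geq1$, and $t_{0}\leq|t|\leq2T$.
\end{lemma}
\begin{proof}
The measure $e^{-\alpha u}\lambda$ has total mass $\ell=\log Z(\alpha)\leq L+O(1)$. If $\theta$ is an argument of $\log Z(\alpha+it)$, then
$$
D:=\ell-|\log Z(\alpha+it)|=\int(1-\cos(tu+\theta))e^{-\alpha u}\dd\lambda(u)\ .
$$
Fix an integer $n$ with $(2\pi/n)^{2}\leq\gamma/4$. By Dirichlet's theorem there is $1\leq j\leq n$ such that $j\theta$ lies within $2\pi/n$ of $2\pi\mathbb{Z}$. Then
$$
1-\cos jtu\leq2(1-\cos j(tu+\theta))+2(1-\cos j\theta)\leq2n^{2}(1-\cos(tu+\theta))+\frac{\gamma}{4}\ .
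$$
We integrate this inequality and use (\ref{Zup}) to obtain
$$
2n^{2}D\geq\left(1-\frac{\gamma}{4}\right)\ell-\log|Z(\alpha+ijt)|\geq\left(1-\frac{\gamma}{4}\right)\ell-\left(1-\frac{\gamma}{2}\right)L-\log T-O(1)\ .
$$
The resulting upper bound for $\ell-D$ increases with $\ell$. Inserting $\ell\leq L+O(1)$, we see that $c_{1}=\gamma/(9n^{2})$ is admissible.
\end{proof}

We now bring in $\omega(n)$. Our basic object is
$$
m_{z}=\sum_{n>1}z^{\omega(n)-1}\frac{\log n}{n^{1+\sigma}}\,\delta_{\log n}=\sum_{j\geq0}z^{j}M_{j}\ ,
$$
where the positive measure $M_{j}$ collects the terms with $\omega(n)=j+1$. We have $\sum_{n}z^{\omega(n)}n^{-1-s}=Z(s)^{z}G(s,z)$, with
$$
G(s,z)=\prod_{p}\left(1+\frac{z}{p^{1+s}-1}\right)\left(1-\frac{1}{p^{1+s}}\right)^{z}=\sum_{n}\frac{b_{z}(n)}{n^{1+s}}\ .
$$
Here $b_{z}(p^{j})$ is the coefficient of $X^{j}$ in $(1+zX/(1-X))(1-X)^{z}$. It vanishes for $j=1$. For $j\geq2$ and $|z|\leq B$ it is $O(|z|p_{1}^{j/2})$, by Cauchy's estimate on $|X|=p_{1}^{-1/2}$. Hence $\sum_{n>1}|b_{z}(n)|n^{-3/4}\ll|z|$. Put $g_{z}=\sum_{n}b_{z}(n)n^{-1}\delta_{\log n}$. By (\ref{rules}),
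\begin{equation}
\label{dec}
m_{z}=\tilde{g}_{z}\ast\tilde{\rho}\ast\tilde{\nu}_{z}+e_{z}\ ,\qquad e_{z}=(z^{-1}u\tilde{g}_{z})\ast\tilde{\nu}_{z}\ .
\end{equation}
Both terms are entire in $z$, and $\tilde{g}_{z}$ and $z^{-1}u\tilde{g}_{z}$ have bounded norms for $|z|\leq B$.

The term $e_{z}$ is harmless. Indeed, $\nu_{1}(I)\ll1$ if $|I|=1$. We have $\nu_{q}\leq\nu_{1}$ for $0\leq q\leq1$, and $\nu_{q}=\nu_{1}\ast\nu_{q-1}$ for $q>1$. Therefore $|e_{z}|(I)\ll1+U^{|z|-1}$ on unit intervals, and (\ref{up}) gives
\begin{equation}
\label{ez}
\|e_{z}[\chi_{\tau}]\|_{\infty}\ll(1+\tau)(1+U^{|z|-1})\qquad(\tau>0,\ |z|\leq B)\ .
\end{equation}

Let $\kappa(u)=e^{-(1+\sigma)u}H(u)$. The low frequencies produce the expected main term, however small $|z|$ may be.

\begin{lemma}
\label{lmain}
Let $c_{2}=\gamma/(5B)$. For $|z|\leq B$ we have $\|m_{z}[\chi_{t_{0}}]\|_{\infty}\ll U^{|z|}$ and
$$
(m_{z}[\chi_{t_{0}}]\ast\kappa)(U)=e^{-1}F(z)U^{z}+O\left(U^{(1-c_{2})|z|}\right)\ .
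$$
\end{lemma}
\begin{proof}
By (\ref{ez}), we may discard $e_{z}$ in both assertions. Lemma \ref{lmertens} and (\ref{up}) show that $\tilde{\rho}[\chi_{t_{0}}]$ and $\tilde{\rho}[\chi_{2t_{0}}]$ are $O(1)$, and the first assertion follows.

Set $X=U^{\gamma/5}$ and $t_{1}=X/U$. By (\ref{band}), the multiplier $\chi_{t_{0}}-\chi_{t_{1}}$ contributes
$$
\ll\|\tilde{\rho}[\chi_{2t_{0}}]\|_{\infty}\|Z^{z}(\chi_{t_{0}}-\chi_{t_{1}})\|_{A}\ll U^{(1-\gamma/5)|z|}\ .
$$
The contribution of $\chi_{t_{1}}$ is
$$
\frac{1}{2\pi}\int G(s,z)\,\mathcal{L}\{\rho;s\}\,\frac{Z(s)^{z}}{1+s}\,\chi_{t_{1}}(t)e^{itU}\dd t\ .
$$
For $|t|\leq2t_{1}$, (\ref{factor}) and (\ref{norms}) give $\Phi(s)=1+O(Xh/U)$ and $\Phi'(s)\ll Xh$. Also $G(s,z)=G(0,z)+O(|s|)$. In view of (\ref{logder}), the factor in front of $\chi_{t_{1}}$ is
$$
a^{z}G(0,z)s^{-z-1}+O\left(U^{|z|}X^{2}h\right)\ .
$$
The error contributes $O(U^{|z|-1}X^{3}h)=O(U^{|z|}/X)$. The main term equals $a^{z}G(0,z)U^{z}$ times
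$$
\frac{1}{2\pi}\int(1+iy)^{-z-1}\chi(y/X)e^{iy}\dd y\ .
$$
We integrate by parts $n$ times, where $n\geq B+1$ is fixed. The terms containing a derivative of $\chi$ are $O(1/X)$, and removing $\chi$ from the remaining term costs as much. By Fourier inversion, what is left is
$$
\frac{(z+1)\cdots(z+n)}{2\pi}\int\frac{e^{iy}\,\dd y}{(1+iy)^{z+n+1}}=\frac{(z+1)\cdots(z+n)}{e\,\Gamma(z+n+1)}=\frac{1}{e\,\Gamma(z+1)}\ .
$$
Since $X\geq U^{c_{2}|z|}$, the lemma follows.
\end{proof}

The last lemma of this section recovers a sharp sum from bounded frequencies.

\begin{lemma}
\label{lsmooth}
Let $f$ be a function on the generalized integers and $m=\sum_{n>1}f(n)n^{-1-\sigma}(\log n)\,\delta_{\log n}$. Suppose that $|m|\leq m^{+}$ for a finite measure $m^{+}$. Then, for $1\leq T\leq U$,
$$
\frac{U}{ex}\sum_{1<n\leq x}f(n)=(m[\chi_{t_{0}}]\ast\kappa)(U)+O\left(\|m[\chi_{T}-\chi_{t_{0}}]\|_{\infty}+\frac{\|m^{+}[\chi_{T}]\|_{\infty}}{T}\right)\ .
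$$
\end{lemma}
\begin{proof}
Put $S=\|m^{+}[\chi_{T}]\|_{\infty}$. By (\ref{down}), $m^{+}(I)\ll S/T$ when $|I|=1/T$. The left side of our formula is $\int(U/u)\kappa(U-u)\,\dd m(u)$. For $\log p_{1}\leq u\leq U$ we have $(U/u-1)\kappa(U-u)\ll U^{-1}e^{-(U-u)/2}$. The left side is therefore $(m\ast\kappa)(U)+O(S/U)$.

Let $\varphi$ be the Schwartz function with $\hat{\varphi}=\chi$. Splitting the next integral at $|v|=|u|/2$, we find
$$
\kappa(u)-\kappa[\chi_{T}](u)=\int(\kappa(u)-\kappa(u-v))T\varphi(Tv)\,\dd v\ll\frac{1}{(1+T|u|)^{2}}+\frac{e^{-|u|/2}}{T}\ .
$$
The maxima of the right side over consecutive intervals of length $1/T$ have a bounded sum. Thus $m\ast\kappa=m[\chi_{T}]\ast\kappa+O(S/T)$. It remains to write $\chi_{T}=\chi_{t_{0}}+(\chi_{T}-\chi_{t_{0}})$ and to use $\|\kappa\|_{1}\leq1$.
\end{proof}

\section{Proof of Theorem \ref{th2}}\label{secth2}
Here $0<\gamma<1$, and we may assume that $\varepsilon<\gamma$. We shall factor $Z^{z}$ into a power that is just large enough to absorb any clustering of the primes and a second power that supplies cancellation. The following lemma deals with the first factor.

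\begin{lemma}
\label{lupper}
If $\beta<q<1$, then $\nu_{q}([u,u+1])\ll_{q}(1+u)^{q-1}$ for $u\geq0$.
\end{lemma}
\begin{proof}
Let $f=\nu_{q}\ast(e^{-u}H)$. Since $\nu_{q}\leq\nu_{1}$, this function is bounded. By (\ref{rules}), $uf=q\,\rho\ast f+f\ast(e^{-u}H)$, and so
\begin{equation}
\label{rec}
(1+u)f(u)=q\int_{[0,u]}f(u-v)\,\dd\rho(v)+O(1)\ .
\end{equation}
Put $C(X)=\sup_{0\leq u\leq X}(1+u)^{1-q}f(u)\geq1$. It suffices to prove that $C(X)$ is bounded.

Let $X$ be large and $X\leq u\leq2X$. As a function of $v\in[0,u]$, $(1+u-v)^{q-1}$ is monotone and at most $1$. Lemma \ref{lmertens} and integration by parts yield
\begin{align*}
q\int_{[u-X,u]}(1+u-v)^{q-1}\dd\rho(v)&=(1+X)^{q}+O(X^{\beta})\ ,\\
q\int_{[0,u-X)}(1+u-v)^{q-1}\dd\rho(v)&=(1+u)^{q}-(1+X)^{q}+O(X^{\beta})\ .
\end{align*}
In (\ref{rec}) we estimate $f$ by means of $C(X)$ on the first range, and by means of $C(2X)$ on the second. With $\theta=((1+X)/(1+u))^{q}\geq1/2$, this gives
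$$
(1+u)^{1-q}f(u)\leq\theta C(X)+(1-\theta)C(2X)+O\left(C(2X)X^{\beta-q}\right)\ .
$$
Hence $C(2X)\leq\frac{1}{2}(C(X)+C(2X))+O(C(2X)X^{\beta-q})$, that is, $C(2X)\leq C(X)(1+O(X^{\beta-q}))$. The product of these factors over $X=2^{j}$ converges.
\end{proof}

In the estimate for the second factor, $|w|$ may be arbitrarily small.

\begin{lemma}
\label{lwiener}
There is $\delta_{1}>0$ such that, for $\varepsilon/2\leq|w|\leq B$ and $T\geq1$,
$$
\|Z(s)^{w}(\chi_{T}-\chi_{t_{0}})\|_{A}\ll T^{B}U^{|w|-\delta_{1}}\ .
$$
\end{lemma}
\begin{proof}
Fix $0<\eta<\min\{\beta,\gamma,c_{1}\varepsilon/10\}$, and put $\tau=U^{-\eta}$, $\tau'=U^{\eta-1}$, and $\delta_{1}=\gamma\eta\varepsilon/4$. Then $\sigma\leq\tau'\leq t_{0}\leq\tau$. We first claim that
\begin{equation}
\label{mid}
\|Z(s)^{v}(\chi_{\tau}-\chi_{t_{0}})\|_{A}\ll U^{|v|-\delta_{1}}\qquad(\varepsilon/4\leq|v|\leq B)\ .
\end{equation}
Let $t_{0}\leq\xi\leq\xi'\leq\min\{2\xi,\tau\}$, and define $Y$ by $c_{0}Y^{-\beta}=\xi'$. Then $Y$ is large, $Y\leq U$, and $1/Y\leq\xi$. Lemma \ref{ldiv}, with $Y$ in place of $U$, gives
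$$
\|Z(1/Y+it)^{v}(\chi_{\xi'}-\chi_{\xi})\|_{A}\ll\xi^{-|v|}\ .
$$
The difference $\log Z(\sigma+it)-\log Z(1/Y+it)$ is the Fourier transform of a positive measure of mass $\log(U/Y)+O(1)$. Consequently,
$$
\|Z(s)^{v}(\chi_{\xi'}-\chi_{\xi})\|_{A}\ll\left(\frac{U}{Y\xi}\right)^{|v|}\ll\left(U\xi^{\gamma/\beta}\right)^{|v|}\leq U^{|v|}\xi^{\gamma\varepsilon/4}\ .
$$
Summation over $\xi=2^{j}t_{0}\leq\tau$ proves (\ref{mid}).

It remains to treat $\vartheta=\chi_{T}-\chi_{\tau}$. Let $v=w/2$ and $q=|v|\geq\varepsilon/4$. We use (\ref{mid}) to show that most of the mass of $\tilde{\nu}_{q}$ is well spread out. Write $\tilde{\nu}_{q}[\chi_{\tau}]=\tilde{\nu}_{q}[\chi_{\tau'}]+f$. The first term is $O(\tau'U^{q})$, while $\|f\|_{1}\ll U^{q-\delta_{1}}$ by (\ref{band}) and (\ref{mid}). Partition the line into intervals $I$ of length $1/\tau$. By (\ref{down}), there is a constant $C$ such that
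$$
\tilde{\nu}_{q}(I)\leq CU^{q+2\eta-1}+C\int_{I}(|f|\ast K_{\tau})(u)\,\dd u\ .
$$
The intervals with $\tilde{\nu}_{q}(I)>2CU^{q+2\eta-1}$ thus have total mass $O(U^{q-\delta_{1}})$. Let $\mu'$ be the restriction of $\tilde{\nu}_{v}$ to their union, and let $\mu=\tilde{\nu}_{v}-\mu'$. Since $\tilde{\nu}_{w}=\tilde{\nu}_{v}\ast\tilde{\nu}_{v}$ and $\|\vartheta\|_{A}\ll1$,
$$
\|Z^{w}\vartheta\|_{A}\leq\|W\|_{1}+O\left(U^{2q-\delta_{1}}\right)\ ,\qquad W=(\mu\ast\tilde{\nu}_{v})[\vartheta]\ .
$$
By (\ref{up}) we have $\|\mu[\vartheta]\|_{\infty}\ll TU^{q+2\eta-1}$, and trivially $\|\mu[\vartheta]\|_{1}\ll U^{q}$. So $\|\mu[\vartheta]\|_{2}\ll T^{1/2}U^{q+\eta-1/2}$. On the support of $\vartheta$, Lemma \ref{llog} gives $|Z^{v}|\leq T^{q}U^{(1-c_{1})q}$. Plancherel's theorem now shows that
$$
\|W\|_{2}\ll T^{B}U^{2q-c_{1}q+\eta-1/2}\ .
$$
We also have $\|uW\|_{1}\ll U^{2q+1}$. Indeed, $\|u\tilde{\nu}_{q}\|\ll UZ(\sigma/2)^{q}\ll U^{q+1}$, and the inverse Fourier transform of $\vartheta$ has first absolute moment $O(1/\tau)$. Splitting at $|u|=U^{1+\eta}$ and using $c_{1}q\geq5\eta/2$, we conclude that
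$$
\|W\|_{1}\ll U^{(1+\eta)/2}\|W\|_{2}+U^{-1-\eta}\|uW\|_{1}\ll T^{B}U^{2q-\eta}\ .
$$
As $2q=|w|$ and $\eta\geq\delta_{1}$, the lemma is proved.
\end{proof}

Now let $\beta+\varepsilon\leq|z|\leq B$. Put $q=\beta+\varepsilon/2$, $z'=qz/|z|$, and $w=z-z'$, so that $|w|=|z|-q\geq\varepsilon/2$. We have $|\rho\ast\nu_{z'}|\leq u\nu_{q}/q$. By Lemma \ref{lupper}, the variation of $\tilde{\rho}\ast\tilde{\nu}_{z'}$ on any unit interval is $O(U^{q})$. Hence (\ref{up}) and Lemma \ref{lwiener} give
\begin{align*}
\|(\tilde{\rho}\ast\tilde{\nu}_{z})[\chi_{T}-\chi_{t_{0}}]\|_{\infty}&\leq\|(\tilde{\rho}\ast\tilde{\nu}_{z'})[\chi_{2T}]\|_{\infty}\,\|Z^{w}(\chi_{T}-\chi_{t_{0}})\|_{A}\\
&\ll T^{B+1}U^{|z|-\delta_{1}}\ .
\end{align*}
Take $T=U^{\delta_{1}/(B+2)}$. Since $\delta_{1}\leq\min\{|z|,1\}$, (\ref{dec}) and (\ref{ez}) yield
$$
\|m_{z}[\chi_{T}-\chi_{t_{0}}]\|_{\infty}\ll U^{|z|}/T\ .
$$
Applied with $|z|$ in place of $z$ and combined with Lemma \ref{lmain}, this also shows that $\|m_{|z|}[\chi_{T}]\|_{\infty}\ll U^{|z|}$. We use Lemma \ref{lsmooth} with $m=m_{z}$ and $m^{+}=m_{|z|}$, and evaluate the main term by Lemma \ref{lmain}. The result is
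$$
\frac{U}{x}\sum_{1<n\leq x}z^{\omega(n)-1}=F(z)U^{z}+O\left(U^{|z|-c_{2}\varepsilon}+U^{|z|}/T\right)\ ,
$$
which gives (\ref{selberg}).

\section{Proof of Theorem \ref{th1}}\label{secth1}
Write $j=k-1=rL\geq1$. Stirling's formula gives $U^{r}r^{-j}=(eL/j)^{j}\ll\sqrt{j}\,L^{j}/j!$. We also need Selberg's evaluation \cite{selberg}
\begin{equation}
\label{coef}
\frac{1}{2\pi i}\int_{|z|=r}F(z)U^{z}\frac{\dd z}{z^{j+1}}=\frac{L^{j}}{j!}\left(F(r)+O\left(\frac{j}{L^{2}}\right)\right)\qquad(r\leq B)\ .
\end{equation}
To see it, insert $F(z)=F(r)+F'(r)(z-r)+O(|z-r|^{2})$. The linear term integrates to zero, and the last term contributes $\ll r^{2-j}\int_{-\pi}^{\pi}\theta^{2}e^{j\cos\theta}\dd\theta\ll r^{2-j}e^{j}j^{-3/2}$.

Case (ii) follows from Theorem \ref{th2}, Cauchy's formula on $|z|=r$, and (\ref{coef}), the additional relative error being $O(\sqrt{L}\,U^{-\delta})$. By taking $\gamma=3/4$ in case (ii), we also obtain case (i) for $r\geq1/2$. In all remaining cases,
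\begin{equation}
\label{range}
r\leq1/2\qquad\mbox{and}\qquad r^{-j}\geq h^{150}\ .
\end{equation}
In case (iii) this is the hypothesis. In case (i) we have $h=L$, and $r^{-j}$ is at least $L^{150}$ if $300\leq j\leq\sqrt{L}$, and at least $2^{\sqrt{L}}$ if $\sqrt{L}<j\leq L/2$.

Assume (\ref{range}) from now on, and put $T=L^{2}$ and $\eta=r^{1/3}$. Since $h\geq L$ and $r^{1/3}\log(1/r)\leq3/e$, it follows that
\begin{equation}
\label{conseq}
j\geq150\ ,\qquad L^{j}/j!\geq L^{150}\ ,\qquad128\log h\leq\eta^{2}L\ .
\end{equation}

We cut the high frequencies into pieces of length about $t_{0}$. Fix $\phi\in C_{c}^{\infty}(-1,1)$ with $\sum_{l\in\mathbb{Z}}\phi(t-l)=1$, and set
$$
\vartheta_{l}(t)=\phi(t/t_{0}-l)\left(\chi_{T}(t)-\chi_{t_{0}}(t)\right)\ .
$$
We keep only the $O(Th)=O(h^{3})$ indices for which $\vartheta_{l}\neq0$. Note that $\|\vartheta_{l}\|_{A}\ll1$ and $\vartheta_{l}'\ll h$. Let $y_{l}$ be the least number $y\geq\eta$ such that
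$$
|\log Z(\alpha+it)|\leq yL\qquad\mbox{for all }\sigma\leq\alpha\leq1/h\mbox{ and }t\in\operatorname{supp}\vartheta_{l}\ .
$$
By Lemma \ref{llog}, $y_{l}\leq\theta_{0}$ for the constant $\theta_{0}=\max\{2^{-1/3},1-c_{1}/2\}<1$. We first show that few of the $y_{l}$ exceed $\eta$.

\begin{lemma}
\label{llarge}
If $\eta\leq y\leq1$, there are $O(y^{-3})$ indices with $y_{l}>y$.
\end{lemma}
\begin{proof}
For each such $l$ there are $\alpha_{l}\in[\sigma,1/h]$ and $\xi_{l}\in\operatorname{supp}\vartheta_{l}$ with $|\log Z(\alpha_{l}+i\xi_{l})|>yL$. As $\lambda$ is positive,
$$
|\log Z(\alpha+it)-\log Z(\alpha'+it)|\leq|\log Z(\alpha)-\log Z(\alpha')|\ ,
$$
and $0\leq\log Z(\alpha)\leq2L$ on $[\sigma,1/h]$. We may thus take all the $\alpha_{l}$ from a set of $O(1/y)$ points, provided we replace $yL$ by $yL/2$. Sort the indices according to $\alpha_{l}$, the residue of $l$ modulo $3$, and the quadrant containing $\log Z(\alpha_{l}+i\xi_{l})$. There are $O(1/y)$ classes.

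Consider a class with $n$ elements and common value $\alpha_{l}=\alpha$. Distinct members satisfy $t_{0}\leq|\xi_{l}-\xi_{l'}|\leq4T$, so that $\log|Z(\alpha+i(\xi_{l}-\xi_{l'}))|\leq4\log h$ by (\ref{Zup}). The Cauchy--Schwarz inequality gives
\begin{align*}
\frac{n^{2}y^{2}L^{2}}{8}&\leq\left|\int\sum_{l}e^{-i\xi_{l}u}e^{-\alpha u}\dd\lambda(u)\right|^{2}\leq2L\sum_{l,l'}\log|Z(\alpha+i(\xi_{l}-\xi_{l'}))|\\
&\leq4nL^{2}+8n^{2}L\log h\ .
\end{align*}
By (\ref{conseq}), the last term is at most $n^{2}y^{2}L^{2}/16$. Hence $n\leq64/y^{2}$.
\end{proof}

On a single piece, the information in Lemma \ref{lmertens} is as good as a Chebyshev bound.

\begin{lemma}
\label{lpiece}
For $|z|\leq1$, we have $\|(\tilde{\rho}\ast\tilde{\nu}_{z})[\vartheta_{l}]\|_{\infty}\ll(1+|z|L)U^{y_{l}|z|}$.
\end{lemma}
\begin{proof}
The function $\psi(t)=\chi(t/t_{0}-l)$ equals $1$ on the support of $\vartheta_{l}$. Lemma \ref{lmertens}, applied with $1/\alpha$ in place of $U$, and (\ref{up}) give
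\begin{equation}
\label{rhoband}
\|(e^{-\alpha u}\rho)[\psi]\|_{\infty}\ll1\ ,\qquad\|e^{-\alpha u}\rho\|\ll1/\alpha\qquad(\sigma/2\leq\alpha\leq1/h)\ .
\end{equation}
In view of the case $\alpha=\sigma$, it suffices to bound $\|Z(s)^{z}\vartheta_{l}\|_{A}$.

Let $\sigma\leq\alpha\leq1/h$ and $Q(t)=\mathcal{L}\{\rho;\alpha+it\}$. We have $ue^{-\alpha u}\ll\alpha^{-1}e^{-\alpha u/2}$. From (\ref{rhoband}), Plancherel's theorem, and the inequality $\|f\|_{2}^{2}\leq\|f\|_{1}\|f\|_{\infty}$, we deduce that
$$
\|Q\|_{\infty}\ll\alpha^{-1}\ ,\qquad\|Q\psi\|_{2}\ll\alpha^{-1/2}\ ,\qquad\|Q'\psi\|_{2}\ll\alpha^{-3/2}\ .
$$
Consider $f_{\alpha}(t)=Q(t)Z(\alpha+it)^{z}\vartheta_{l}(t)$. On its support $|Z^{z}|\leq U^{y_{l}|z|}$. The derivative of $Z^{z}$ with respect to $t$ is $-izQZ^{z}$, and $\vartheta_{l}'\ll1/\alpha$. Thus $\|f_{\alpha}\|_{2}\ll\alpha^{-1/2}U^{y_{l}|z|}$ and $\|f_{\alpha}'\|_{2}\ll\alpha^{-3/2}U^{y_{l}|z|}$. By (\ref{carlson}), $\|f_{\alpha}\|_{A}\ll\alpha^{-1}U^{y_{l}|z|}$. Now
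$$
Z(s)^{z}\vartheta_{l}(t)=Z(1/h+it)^{z}\vartheta_{l}(t)+z\int_{\sigma}^{1/h}f_{\alpha}(t)\,\dd\alpha\ .
$$
The first term has norm $O(h^{|z|})$, and $h\leq U^{y_{l}}$ by (\ref{conseq}). The second has norm $O(|z|LU^{y_{l}|z|})$.
\end{proof}

We extract the coefficient of $z^{j}$ from (\ref{dec}), using a different circle for each piece. On $|z|=r/y_{l}\leq1$, Lemma \ref{lpiece} and Cauchy's estimate bound the coefficient of $z^{j}$ in $(\tilde{g}_{z}\ast\tilde{\rho}\ast\tilde{\nu}_{z})[\vartheta_{l}]$, at every point, by
$$
\ll\frac{j}{y_{l}}\,U^{r}\left(\frac{y_{l}}{r}\right)^{j}\ll j^{3/2}y_{l}^{j-1}\,\frac{L^{j}}{j!}\ .
$$
Lemma \ref{llarge} and a dyadic decomposition give $\sum_{y_{l}>\eta}y_{l}^{4}\ll1$. By (\ref{range}), $h^{3}\eta^{j-1}\leq r^{(j-1)/3-j/50}\leq2^{-j/4}$. Therefore
$$
\sum_{l}y_{l}^{j-1}\ll\theta_{0}^{j-5}+2^{-j/4}\ .
$$
By (\ref{ez}) on $|z|=1$, the coefficient of $z^{j}$ in $e_{z}[\chi_{T}-\chi_{t_{0}}]$ is $O(L^{2})$. Adding these bounds and using (\ref{conseq}), we obtain, for some $c>0$,
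\begin{equation}
\label{high}
\|M_{j}[\chi_{T}-\chi_{t_{0}}]\|_{\infty}\ll\left(e^{-cj}+L^{-2}\right)\frac{L^{j}}{j!}\ .
\end{equation}

For the low frequencies we use the circle $|z|=r$. Lemma \ref{lmain} and (\ref{coef}) yield $\|M_{j}[\chi_{t_{0}}]\|_{\infty}\ll\sqrt{j}\,L^{j}/j!$ and
\begin{equation}
\label{low}
(M_{j}[\chi_{t_{0}}]\ast\kappa)(U)=\frac{L^{j}}{e\,j!}\left(F(r)+O\left(\frac{j}{L^{2}}+\sqrt{j}\,e^{-c_{2}j}\right)\right)\ .
\end{equation}
In particular, $\|M_{j}[\chi_{T}]\|_{\infty}/T\ll jL^{-2}L^{j}/j!$. We apply Lemma \ref{lsmooth} to the characteristic function of the integers with $\omega(n)=k$, taking $m=m^{+}=M_{j}$. Inserting (\ref{high}) and (\ref{low}) and decreasing $c$, we arrive at (\ref{SSerror}).

\section{Proof of Theorem \ref{th3}}\label{secth3}
(a) We add sparse clusters of new primes to the rational primes. Clusters also underlie the counterexamples to the Chebyshev upper bound in \cite{kahane} and \cite[Chap. 12]{diamond-zhang}. For $j=1,2,\dots$ we choose $U_{j}\in[2^{j},2^{j}+1]$ and adjoin $a_{j}=\lceil x_{j}U_{j}^{-\gamma}\rceil$ primes of value $x_{j}=e^{U_{j}}$. Avoiding a countable set at each step, we arrange that $x_{j}$ is not a product of primes already present.

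Let $d$ run over the products of new primes, including $d=1$, and set $Z_{1}(\alpha)=\sum_{d}d^{-1-\alpha}=\prod_{j}(1-x_{j}^{-1-\alpha})^{-a_{j}}$. Then $a=Z_{1}(0)$ is finite, and
$$
\log Z_{1}(0)-\log Z_{1}(\sigma)\ll\sum_{j}U_{j}^{-\gamma}\min\{1,\sigma U_{j}\}\ll\sigma^{\gamma}\ .
$$
It follows that $\sum_{d>x}1/d\ll Z_{1}(0)-Z_{1}(\sigma)\ll\log^{-\gamma}x$. By dyadic summation, there are $O(x/\log^{\gamma}x)$ products $d\leq x$. Hence $N(x)=\sum_{d}\lfloor x/d\rfloor$ satisfies (\ref{hyp}).

At $x_{j}$, the left side of (\ref{selberg}) jumps by $za_{j}$, while the main term is continuous. An error term $o(x\log^{|z|-1}x)$ would force $U_{j}^{-\gamma}=o(U_{j}^{|z|-1})$, which is false for $0<|z|\leq1-\gamma$.

Next take $k=1+\lfloor r_{0}\log U_{j}\rfloor$, $y=\exp(e^{k-1})$, and $x=x_{j}y$. Since $\log y\leq U_{j}^{r_{0}}$, we have $U\sim U_{j}$ and $r\to r_{0}$. By the classical case of (\ref{SS}), there are $\gg y/\sqrt{k}$ rational integers up to $y$ with exactly $k-1=\log\log y$ distinct prime factors. Multiplying them by the primes of value $x_{j}$, we obtain
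$$
N_{k}(x)\gg a_{j}y/\sqrt{k}=xU^{-\gamma+o(1)}\ .
$$
The right side of (\ref{SS}) is $xU^{-1+r_{0}\log(e/r_{0})+o(1)}$. So the quotient tends to infinity when $r_{0}\log(e/r_{0})<1-\gamma$.

(b) Define $p_{j}$ by
$$
\int_{1}^{p_{j}}\frac{1-\cos(\log y)}{\log y}\,\dd y=j\ .
$$
Diamond \cite{diamond70} proved that this discrete version of Beurling's example satisfies (\ref{hyp}) with $\gamma=3/2$. Partial summation gives
\begin{equation}
\label{theta}
\sum_{p\leq y}\log p=y-\Re e\:\frac{y^{1+i}}{1+i}+O(\log2y)\qquad(y\geq1)\ ,
\end{equation}
as well as $\sum_{p\leq x}p^{-1}=L+O(1)$ and $\sum_{p\leq x}p^{-1-i}=-L/2+O(1)$. The case $k=1$ follows from (\ref{theta}).

For $k\geq2$ we argue by induction, as in the classical proof of Landau's theorem \cite[\S22.18]{hardy-wright}; constants may now depend on $k$. Let $\Theta$ be the sum of $\log(q_{1}\cdots q_{k})$ over the ordered $k$-tuples of primes with $q_{1}\cdots q_{k}\leq x$. For $t=0$ and $t=1$,
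$$
\sum_{q_{1}\cdots q_{k-1}\leq x}(q_{1}\cdots q_{k-1})^{-1-it}=\Big(\sum_{p\leq x}p^{-1-it}\Big)^{k-1}+O(L^{k-2})\ ,
$$
because each additional tuple on the right contains a prime from $(x^{1/k},x]$. We use symmetry, apply (\ref{theta}) to the last prime, and recall that $\sum_{n\leq x}\log(2x/n)\ll x$. This gives
$$
\Theta=kxL^{k-1}\left(1-\left(-\frac{1}{2}\right)^{k-1}\Re e\:\frac{x^{i}}{1+i}\right)+O(xL^{k-2})\ .
$$
A non-squarefree $n$ with $\omega(n)\leq k$ is the product of a squarefull integer $d$ and an integer with fewer than $k$ distinct prime factors. The sum of $d^{-3/4}$ over squarefull $d$ converges. By the induction hypothesis, there are thus $O(xL^{k-2}/U)$ such $n\leq x$. Consequently $\Theta=k!\,UN_{k}(x)+O(xL^{k-2})$, and (b) follows.

\end{document}
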